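\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Loop soup representation of anyon gases:\\ validity and divergence of the virial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\def\d{\,{\rm d}}
\def\D{\,\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study the ideal gas of anyons in the plane at positive temperature, for general unitary braid statistics, Abelian or not. Its partition function is the expected trace of a holonomy along a Brownian loop soup. We deduce that the infinite-volume pressure is smooth up to zero density, uniformly in the statistics, and that the virial series is its asymptotic expansion.

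We then show that this series need not converge. Its radius of convergence is zero for a family of mixtures which includes the boson and the fermion of the toric code, for all fugacity ratios outside a set of Hausdorff dimension zero. For a single Abelian species, we prove that zeros of the partition function come arbitrarily close to the origin, as the domain and the external potential vary, unless the particles are bosons or fermions.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph*{Anyons and their equation of state}
Identical particles in the plane need not be bosons or fermions. Their wave function is a section of a flat bundle over the configuration space, and exchanging them acts through a unitary representation of the braid group \cite{LM,GMS,Wilczek}. In the simplest case, an exchange multiplies the wave function by $e^{i\pi\alpha}$. Such particles are called anyons. Even without any interaction potential, their spectrum is not explicitly known beyond two particles.

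Since the work of Arovas, Schrieffer, Wilczek and Zee \cite{ASWZ}, the thermodynamics of the ideal anyon gas has mostly been studied through the virial series. One expands the logarithm of the partition function $\Xi_\Lambda(z)$ in powers of the fugacity $z$, lets the volume go to infinity in each coefficient, and writes
\begin{equation}
\label{eq:series}
p(z)\ \overset{?}{=}\ \sum_{n\geq1}b_nz^n
\end{equation}
for the pressure. Eliminating $z$ in favour of the density gives the virial series proper. The second coefficient was computed in \cite{ASWZ}, and the third and fourth were studied in \cite{Sen,MO,KMMO}; see \cite{MTM} for non-Abelian anyons. A diagrammatic argument in \cite{KMMO} shows that all the coefficients are finite in the Abelian case. This leaves two questions. Does the series describe the pressure, in which the volume goes to infinity first? Does it converge?

For bosons and fermions with a stable short-range interaction, both answers are positive by a theorem of Ginibre \cite{Ginibre}. For anyons, we are not aware of an answer to either question. The rigorous results that we know on the many-body ideal gas concern its ground state energy and Lieb--Thirring inequalities \cite{LSol,LSei,LQ}. We show that the first answer is always positive, and that the second is negative in general.

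\paragraph*{Representation through the Brownian loop soup}
Perruchaud and Sauzedde \cite{PS} write the inverse determinant of a connection Laplacian as the expectation, over a Brownian loop soup, of a product of normalised traces of holonomies. The dependence on the connection is then carried by numbers of modulus at most $1$. The diamagnetic inequality becomes immediate, and the logarithm of a ratio of determinants is the integral of a non-negative function of the loop. We apply this idea to a gas which generates its own connection. With a suitable normalisation,
\begin{equation}
\label{eq:intro}
\Xi_\Lambda(z)=\Xi^{\rm Bose}_\Lambda(z)\;\mathbb E\big[\chi(\mathcal L)\big],\qquad|\chi|\leq1,
\end{equation}
where $\mathcal L$ is a soup of loops with integer durations, and $\chi$ is the trace of the holonomy of the braid that they form. Path integrals of this kind go back to Feynman and Ginibre for bosons, and are used for anyons in \cite{ASWZ,MO,KMMO}.

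Unlike in \cite{PS}, the holonomy is not a product over the loops. We therefore freeze some loops, and regard them as an external connection for the others. In Section \ref{sec:smooth} this gives a conditional diamagnetic inequality to work with, and in Section \ref{sec:div} it gives a ratio of determinants with a positive expansion.

\paragraph*{Large rings}
The following heuristic explains why the usual Mayer expansion cannot be applied. Let $k$ particles be permuted cyclically along a circle of radius $R$. This has weight about $z^ke^{-2\pi^2R^2/k}$. Every particle inside the circle, however far from it, acquires the phase $e^{2\pi i\alpha}$. The enclosed gas thus multiplies the weight by about
\[
\exp\big(\tfrac12R^2z(e^{2\pi i\alpha}-1)\big).
\]
For $z>0$ this factor is harmless. For some complex $z$ of modulus of order $1/k$, it overcomes the cost of the ring. As $k$ is arbitrary, one expects singularities to accumulate at $z=0$. The mechanism resembles that of Isakov's essential singularity at a first order phase transition \cite{Isakov}, with rings in place of droplets.

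We prove three results.
\begin{itemize}
\item For every anyon model, the pressure exists and is $\mathcal C^\infty$ on an interval $[0,z_0]$ which does not depend on the statistics, and \eqref{eq:series} holds as an asymptotic expansion (Theorem \ref{th:smooth}). The proof uses external contours, as in Pirogov--Sinai theory \cite{PSinai,Zahradnik}.
\item For a mixture of vortices and fermionic charges with any non-trivial mutual statistics, the series diverges for every $z\neq0$, for all fugacity ratios outside a set of Hausdorff dimension zero (Theorem \ref{th:div}).
\item For a single Abelian species with $\alpha\notin\mathbb Z$, no disc around the origin is free of zeros of the partition function uniformly in the domain and the external potential (Theorem \ref{th:zeros}). Ginibre's theorem provides such a disc for bosons and fermions.
\end{itemize}
We expect the series \eqref{eq:series} of a single homogeneous species to diverge as well when $\alpha\notin\mathbb Z$. We do not prove this: rings of different lengths then contribute to $b_n$ with different phases, and we cannot exclude cancellations.

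\paragraph*{Outline}
Section \ref{sec:not} defines the models and ends with the statements of the three theorems. Section \ref{sec:rpz} proves \eqref{eq:intro} and the conditional diamagnetic inequality. Sections \ref{sec:smooth}, \ref{sec:div} and \ref{sec:zeros} each prove one of the theorems. They use the estimates on Brownian bridges of Lemma \ref{le:bridge}, whose proof is given in Appendix \ref{app:bridge}.

\section{General framework}
\label{sec:not}

\subsection{Anyon models and their partition functions}

For $\Lambda\subset\mathbb R^2$ open, let $C_N(\Lambda)$ be the space of subsets of $\Lambda$ with $N$ elements. It is a flat Riemannian manifold. The fundamental group of $C_N(\mathbb R^2)$ is the braid group $B_N$, generated by the counterclockwise exchanges $\sigma_1,\dots,\sigma_{N-1}$. We write $\beta\otimes\beta'\in B_{N+N'}$ for two braids placed side by side.

\begin{definition}
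An \emph{anyon model} consists, for each $N\geq1$, of a unitary representation $\rho_N$ of $B_N$ on a finite-dimensional space $E_N$, and of a non-zero operator $W_N\geq0$ commuting with it, such that the functions $\chi(\beta)\coloneqq\Tr(W_N\rho_N(\beta))$ satisfy
\[
\chi(\beta\otimes\beta')=\chi(\beta)\chi(\beta').
\]
\end{definition}

Setting $d\coloneqq\Tr W_1$, we have $|\chi(\beta)|\leq\Tr W_N=d^N$ on $B_N$. Here are the main examples.
\begin{itemize}
\item \emph{Abelian anyons}: $E_N=\mathbb C$, $W_N=1$ and $\rho_N(\sigma_i)=e^{i\pi\alpha}$. Bosons and fermions correspond to $\alpha=0$ and $\alpha=1$.
\item \emph{Mixtures} of $s$ species, with a real symmetric matrix $(\alpha_{ab})$ of statistics and relative fugacities $u_a>0$. Here $E_N=(\mathbb C^s)^{\otimes N}$ and $W_N=\operatorname{diag}(u_1,\dots,u_s)^{\otimes N}$, and $\sigma_i$ acts on the factors $i$ and $i+1$ by $e_a\otimes e_b\mapsto e^{i\pi\alpha_{ab}}e_b\otimes e_a$.
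\item \emph{Non-Abelian anyons}, such as the Ising and Fibonacci anyons, given by an object $X$ of a unitary braided fusion category. Here $E_N=\bigoplus_c\operatorname{Hom}(c,X^{\otimes N})$, and $W_N$ weights each total charge $c$ by its quantum dimension, so that $\chi$ is the quantum trace.
\end{itemize}

The representation $\rho_N$ defines a flat Hermitian bundle over $C_N(\mathbb R^2)$, of which $W_N$ is a parallel endomorphism. For $\Lambda$ bounded and open, let $H_{N,\Lambda}$ be the Friedrichs extension of $\frac12\nabla^*\nabla$, defined on smooth sections with compact support in $C_N(\Lambda)$. This is the Hamiltonian of ideal anyons with Dirichlet boundary conditions. We set
\[
Z_N(\Lambda)\coloneqq\Tr\big(W_Ne^{-H_{N,\Lambda}}\big)\geq0,\qquad\Xi_\Lambda(z)\coloneqq1+\sum_{N\geq1}Z_N(\Lambda)z^N.
\]
The temperature is set to $1$, which is no restriction by scaling. Replacing $W_N$ with $d^{-N}W_N$ only rescales $z$, and we call the model \emph{normalised} when $d=1$.

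\subsection{Brownian loops and their braids}

For an integer $k\geq1$, let $\mathbb P_{k,x}$ be the law of the planar Brownian bridge from $x$ to $x$ with duration $k$. We define measures on loops by
\[
\nu_k\coloneqq\frac1{2\pi k^2}\int_{\mathbb R^2}\mathbb P_{k,x}\d x,\qquad\nu\coloneqq\sum_{k\geq1}\nu_k.
\]
The duration of a loop $\ell$ is written $|\ell|$, and $\ell(0)$ is its \emph{root}. For a finite family $\omega$ of loops, $|\omega|$ is the sum of the durations. We integrate symmetric functions of families against
\[
\mathcal D\omega\coloneqq\sum_{m\geq0}\frac1{m!}\nu^{\otimes m},
\]
and write $\omega\subset\Lambda$ when all the loops stay in $\Lambda$.

A loop $\ell$ has $|\ell|$ \emph{strands} $t\in[0,1]\mapsto\ell(i+t)$, for $0\leq i<|\ell|$. For almost every $\omega$, no two strands are at the same place at the same time. They then form a closed path $t\mapsto\omega(t)$ in $C_{|\omega|}(\mathbb R^2)$. Its braid is defined up to conjugacy, so $\chi(\omega)$ is well defined. We set $\chi(\emptyset)=1$.

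The linking number $\lk(\ell,\ell')\in\mathbb Z$ of two loops is obtained by summing, over all pairs made of a strand of each, the variation of the argument of their difference, and dividing by $2\pi$. It is invariant under homotopies without collisions, and vanishes if the convex hulls of the two loops are disjoint. We put $\lk(\omega,\ell')\coloneqq\sum_{\ell\in\omega}\lk(\ell,\ell')$.

By a \emph{square} we mean a closed unit square of the lattice $\mathbb Z^2$. The set of squares met by $\ell$ is written $\supp\ell$, and $\supp\omega\coloneqq\bigcup_{\ell\in\omega}\supp\ell$.

\begin{lemma}
\label{le:bridge}
The following estimates hold uniformly in $x\in\mathbb R^2$.
\begin{enumerate}
\item There are $c,C>0$ such that $\mathbb P_{k,x}(\diam\ell>r)\leq Ce^{-cr^2/k}$ for all $k$ and $r>0$.
\item For every $\kappa>0$ there is $C_\kappa$ such that $\mathbb E_{k,x}[e^{\kappa|\supp\ell|}]\leq C_\kappa^k$ for all $k$.
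\item For all $k$ and $\varepsilon>0$ there is $c_{k,\varepsilon}>0$ such that, if $h:[0,k]\to\mathbb R^2$ runs once at constant speed around a circle of radius $R$ starting from $x$, then
\[
\mathbb P_{k,x}\big(\|\ell-h\|_\infty\leq\varepsilon\big)\geq c_{k,\varepsilon}\,e^{-2\pi^2R^2/k}.
\]
\end{enumerate}
\end{lemma}

\subsection{Validity and divergence of the virial series}

Let $p_L\coloneqq L^{-2}\log\Xi_{(0,L)^2}$ for $L\in\mathbb N$, and let $b_n(L)$ be its Taylor coefficients at $0$.

\begin{theorem}
\label{th:smooth}
There are universal constants $z_0,C>0$ such that the following holds for every normalised anyon model. As $L\to\infty$, the function $p_L$ converges uniformly on $[0,z_0]$, together with all its derivatives, to a function $p\in\mathcal C^\infty([0,z_0])$. For all $n\geq1$,
\[
\sup_{[0,z_0]}\frac{|p^{(n)}|}{n!}\leq C^n(n!)^2.
\]
In particular, the limits $b_n\coloneqq\lim_Lb_n(L)$ exist, and for all $n\geq1$ and $z\in[0,z_0]$,
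\[
\Big|p(z)-\sum_{j=1}^{n-1}b_jz^j\Big|\leq C^n(n!)^2z^n.
\]
\end{theorem}

\begin{remark}
\label{rk:density}
We have $b_1=1/2\pi$. The density $\varrho(z)=zp'(z)$ is therefore a smooth diffeomorphism on a universal interval $[0,z_1]$. The pressure is a smooth function $P$ of the density up to $\varrho=0$, and the virial series is the Taylor series of $P$. In particular, there is no phase transition of finite order at low density. The relations $\varrho=zp'(z)$ and $P'(\varrho)=\varrho\,\frac{\mathrm d\log z}{\mathrm d\varrho}$ show that the virial series has a positive radius of convergence if and only if $\sum b_nz^n$ does.
\end{remark}

The \emph{vortex--charge gas} with parameters $\alpha\in\mathbb R$ and $u>0$ is the mixture with
\[
(\alpha_{ab})=\begin{pmatrix}0&\alpha&-\alpha\\ \alpha&1&0\\ -\alpha&0&1\end{pmatrix},\qquad(u_1,u_2,u_3)=(u,1,1).
\]
The first species consists of bosonic vortices, and the other two of fermions with opposite charges. The \emph{toric code gas} is the mixture of the first two species only, with $\alpha=\frac12$. These are the statistics of a boson and the fermion in Kitaev's toric code \cite{Kitaev}.

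\begin{theorem}
\label{th:div}
Consider either the vortex--charge gas with $\alpha\notin\mathbb Z$, or the toric code gas. There is a set $\mathcal N\subset(0,\infty)$ of Hausdorff dimension zero such that, for every $u\notin\mathcal N$,
\[
\limsup_{n\to\infty}|b_n|^{1/n}=\infty.
\]
For these $u$, the pressure is not analytic at $z=0$, and the virial series has radius of convergence zero.
\end{theorem}

For a bounded function $V\geq0$ on $\Lambda$, let $\Xi_{\Lambda,V}$ be defined as $\Xi_\Lambda$, with $\sum_iV(x_i)$ added to the Hamiltonian.

\begin{theorem}
\label{th:zeros}
Consider Abelian anyons with $\alpha\notin\mathbb Z$. For every $r>0$, there are a bounded open set $\Lambda$ and a function $V\geq0$ on $\Lambda$, locally constant and taking at most two values, such that $\Xi_{\Lambda,V}$ has a zero in the disc $\{|z|<r\}$.
\end{theorem}

When $\alpha\in\mathbb Z$, the function $\Xi_{\Lambda,V}$ is equal to $\det(1\mp ze^{\Delta/2-V})^{\mp1}$, which has no zero in the unit disc.

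\section{Loop soup representation of the partition function}
\label{sec:rpz}

In this section and the next, the model is normalised, so that $|\chi|\leq1$.

We use the covariant Feynman--Kac formula, see \cite{DT,Guneysu}. On any Riemannian manifold, the heat semigroup of the Friedrichs extension of $\frac12\nabla^*\nabla$ has a smooth kernel. This kernel is the minimal scalar heat kernel times the expected holonomy along the Brownian bridge. For a flat connection, this is the method of images on the universal cover.

\begin{lemma}
\label{le:FK}
Let $\Lambda$ be bounded and open, and $F$ a flat Hermitian bundle over $C_N(\Lambda)$. Let $K(x)$ be the heat kernel of $F$ at time $1$ and at the point $(x,x)$. Then $K(x)\geq0$, and for every bounded measurable section $U$ of $\operatorname{End}F$,
\[
\int_{C_N(\Lambda)}\Tr\big(U(x)K(x)\big)\d x=\int_{\omega\subset\Lambda,\ |\omega|=N}\Tr\big(U(\omega(0))\Hol^F(\omega)\big)\D\omega.
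\]
\end{lemma}

\begin{proof}
The semigroup property gives $K(x)=\int K_{1/2}(x,y)K_{1/2}(x,y)^*\d y\geq0$.

Collisions have probability zero. A Brownian bridge from $\{x_1,\dots,x_N\}$ to itself is thus given by a permutation $\tau$ and independent bridges from $x_i$ to $x_{\tau(i)}$, weighted by the product of the planar heat kernels and killed upon leaving $\Lambda$. Integration over $C_N(\Lambda)$ is $1/N!$ times integration over $\Lambda^N$. Concatenate the bridges along the cycles of $\tau$. A cycle of length $k$ yields the measure $k\nu_k$. There are $N!/(k_1\cdots k_m)$ permutations with $m$ numbered cycles of lengths $k_1,\dots,k_m$, and each permutation can be numbered in $m!$ ways. This produces $\mathcal D\omega$. The direction in which the holonomy is taken does not matter, since the bridges are invariant under time reversal.
\end{proof}

\begin{corollary}
\label{cor:soup}
For $|z|<1$,
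\begin{equation}
\label{eq:soup}
\Xi_\Lambda(z)=\int_{\omega\subset\Lambda}z^{|\omega|}\chi(\omega)\D\omega,\qquad\text{and}\qquad|\Xi_\Lambda(z)|\leq\exp\Big(|\Lambda|\sum_{k\geq1}\frac{|z|^k}{2\pi k^2}\Big).
\end{equation}
Moreover, $0\leq(\log\Xi_\Lambda)'\leq|\Lambda|$ on $[0,\frac12)$.
\end{corollary}

For $z\in(0,1)$, the first formula is \eqref{eq:intro}, where $\mathcal L$ is the Poisson process of loops in $\Lambda$ with intensity $z^{|\ell|}\nu$.

\begin{proof}
Take $U=W_N$ in Lemma \ref{le:FK}, and use $|\chi|\leq1$ for the bound. The coefficients of $\Xi_\Lambda$ are non-negative, so $\log\Xi_\Lambda$ is non-negative, increasing and convex as a function of $\log z$. Hence, for $0<z<\frac12$,
\[
z(\log\Xi_\Lambda)'(z)\log2\leq\log\Xi_\Lambda(2z)\leq\frac\pi6z|\Lambda|,
\]
and $\pi/6<\log2$.
\end{proof}

We shall use the following \emph{splitting property}. If the families $\omega_1,\dots,\omega_n$ lie in pairwise disjoint closed Jordan domains, then
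\begin{equation}
\label{eq:split}
\chi(\omega_1\cup\dots\cup\omega_n)=\chi(\omega_1)\cdots\chi(\omega_n).
\end{equation}
Indeed, an isotopy of the plane carries the domains to round discs on a line, after which the braid is conjugate to the tensor product of those of the $\omega_i$.

A \emph{hole} of a compact connected set $S\subset\mathbb R^2$ is a bounded component of its complement. Holes are simply connected. The next result is our conditional diamagnetic inequality. It bounds the partition function of the gas in the holes, braided with a frozen family of loops, by its value without these loops.

\begin{prop}
\label{prop:dia}
Let $S$ be compact and connected, and $O$ an open subset of the union of its holes. For every family $\omega\subset S$ without collisions and every $N\geq0$,
\[
\Big|\int_{\omega'\subset O,\ |\omega'|=N}\chi(\omega\cup\omega')\D\omega'\Big|\leq Z_N(O),
\]
with the convention $Z_0=1$.
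\end{prop}

\begin{proof}
The case $N=0$ is the bound $|\chi|\leq1$. Let $N\geq1$ and $y=\omega(0)$. Let $F$ be the pull-back of the bundle over $C_{|\omega|+N}(\mathbb R^2)$ by the map $x\in C_N(O)\mapsto y\cup x$, and write $W=W_{|\omega|+N}$.

Since $S$ and $O$ are disjoint, the map $(s,t)\mapsto\omega(s)\cup\omega'(t)$ takes its values in the configuration space. With $x=\omega'(0)$, the closed path $\omega\cup\omega'$ is therefore homotopic to $t\mapsto y\cup\omega'(t)$ followed by $s\mapsto\omega(s)\cup x$. Its holonomy is $U(x)\Hol^F(\omega')$, where $U(x)$ is unitary and depends on $\omega'$ only through $x$. By Lemma \ref{le:FK}, the integral to be bounded is
\[
\int_{C_N(O)}\Tr\big(WU(x)K(x)\big)\d x.
\]
The operator $W$ commutes with all holonomies, hence with $U(x)$ and $K(x)$. Thus $WK(x)\geq0$, and $|\Tr(WU(x)K(x))|\leq\Tr(WK(x))$. Using Lemma \ref{le:FK} again, we obtain the upper bound
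\[
\int_{\omega'\subset O,\ |\omega'|=N}\chi(y\cup\omega')\D\omega',
\]
where the points of $y$ are seen as constant loops. The part of $\omega'$ in each hole lies in a closed Jordan domain contained in that hole. Small discs around the points of $y$ are disjoint from these domains. By \eqref{eq:split} and $d=1$, we get $\chi(y\cup\omega')=\chi(\omega')$, and the last integral is $Z_N(O)$.
\end{proof}

\section{Smoothness of the pressure}
\label{sec:smooth}

\subsection{Contours}

For a finite set $A$ of squares, let $[A]$ be their union. We write $\Xi_A$ for the partition function in the interior of $[A]$. A loop stays in this open set if and only if its support is contained in $A$.

A \emph{contour} is a non-empty finite set $S$ of squares such that $[S]$ is connected. Two contours are \emph{compatible} if $[S]\cap[S']=\emptyset$. We write $\Int S$ for the set of squares contained in a hole of $[S]$, so that $|\Int S|\leq|S|^2$. We say that $A$ is \emph{full} if $\Int S\subset A$ for every contour $S\subset A$. The set of squares of $[0,L]^2$ is full. So is $\Int S$ for every contour $S$, since holes are simply connected.

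The weight of a contour is
\begin{equation}
\label{eq:weight}
w_z(S)\coloneqq\int_{\supp\omega=S}z^{|\omega|}\,\frac{\Xi^\omega_{\Int S}(z)}{\Xi_{\Int S}(z)}\D\omega,\qquad\text{where}\quad\Xi^\omega_{A}(z)\coloneqq\int_{\supp\omega'\subset A}z^{|\omega'|}\chi(\omega\cup\omega')\D\omega'.
\end{equation}
It is well defined for $z\in[0,1)$, as the denominator is then at least $1$, and it is invariant under lattice translations.

\begin{lemma}
\label{le:polymer}
For $A$ full and $z\in[0,1)$, we have $\Xi_A(z)=\sum\prod_iw_z(S_i)$, where the sum runs over the sets $\{S_i\}$ of pairwise compatible contours in $A$.
\end{lemma}

\begin{proof}
The support of a family of loops splits into connected components, which are compatible contours. Call one of them \emph{external} if it is not contained in the interior of another. If the external contours are $S_1,\dots,S_n$, the family is the disjoint union of families $\omega_i$ with $\supp\omega_i=S_i$ and $\omega_i'$ with $\supp\omega_i'\subset\Int S_i$. Conversely, since $A$ is full, any such families form a family supported in $A$ whose external contours are the $S_i$.

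The sets obtained by filling the holes of the $[S_i]$ are pairwise disjoint. Small neighbourhoods of them are disjoint Jordan domains. By \eqref{eq:split}, the function $\chi$ factorises as $\prod_i\chi(\omega_i\cup\omega_i')$, and \eqref{eq:soup} becomes
\[
\Xi_A(z)=\sum_{\{S_i\}\text{ external}}\ \prod_iw_z(S_i)\,\Xi_{\Int S_i}(z).
\]
Each $\Int S_i$ is full and has fewer squares than $A$. We conclude by induction on $|A|$.
\end{proof}

The weights need not be small on any fixed complex disc. They are small on a neighbourhood of the real interval which shrinks with the contour.

\begin{lemma}
\label{le:weight}
For every $\kappa>0$ there is $z_0>0$, depending only on $\kappa$, with the following property. For every contour $S$, the function $z\mapsto w_z(S)$ is holomorphic on the complex neighbourhood of $[0,z_0]$ of radius $z_0/|S|^2$, where it satisfies
\[
|w_z(S)|\leq2e^{-(\kappa-1)|S|}.
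\]
\end{lemma}

\begin{proof}
Choose $z_0\leq\frac18$ with $2z_0C_\kappa\leq\frac12$, where $C_\kappa$ comes from Lemma \ref{le:bridge}. Let $t\in[0,z_0]$, $\delta=z_0/|S|^2$ and $|z-t|<\delta$, and write $\Xi=\Xi_{\Int S}$. By Corollary \ref{cor:soup},
\[
\Xi(t+\delta)\leq e^{\delta|\Int S|}\,\Xi(t)\leq\tfrac43\Xi(t).
\]
Since $\Xi$ has non-negative coefficients, $|\Xi(z)-\Xi(t)|\leq\Xi(t+\delta)-\Xi(t)$, so $|\Xi(z)|\geq\frac23\Xi(t)$. Proposition \ref{prop:dia} gives $|\Xi^\omega_{\Int S}(z)|\leq\Xi(t+\delta)$. The ratio in \eqref{eq:weight} is thus holomorphic and bounded by $2$.

If $\supp\omega=S$, then $\sum_{\ell\in\omega}|\supp\ell|\geq|S|$, and all the roots lie in $[S]$. Therefore
\begin{align*}
|w_z(S)|&\leq2e^{-\kappa|S|}\exp\Big(\int_{\ell(0)\in[S]}(2z_0)^{|\ell|}e^{\kappa|\supp\ell|}\,\nu(\mathrm d\ell)\Big)\\
&\leq2e^{-\kappa|S|}\exp\Big(|S|\sum_{k\geq1}(2z_0C_\kappa)^k\Big),
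\end{align*}
and the last sum is at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}

For a tuple $\Gamma=(S_1,\dots,S_m)$ of contours, let $\varphi(\Gamma)$ be $1/m!$ times the sum of $(-1)^{\#\text{edges}}$ over the connected graphs on $\{1,\dots,m\}$ whose edges only join incompatible contours. It vanishes unless $\bigcup_iS_i$ is a contour. For a function $w$ on contours, we write $w(\Gamma)=\prod_iw(S_i)$.

We use the Koteck\'y--Preiss theorem \cite{KP}, in the form of \cite[Theorem 5.4]{FV}. Suppose that $\bar w\geq0$ satisfies
\[
\sum_{S'\text{ incompatible with }S}\bar w(S')e^{|S'|}\leq|S|
\]
for all $S$. Then, for all $S_1$,
\begin{equation}
\label{eq:KP}
1+\sum_{m\geq2}m\sum_{S_2,\dots,S_m}|\varphi(S_1,\dots,S_m)|\prod_{i=2}^m\bar w(S_i)\leq e^{|S_1|}.
\end{equation}
Moreover, if $|w|\leq\bar w$, the sum of $\prod_iw(S_i)$ over sets of compatible contours in a finite set $A$ is the exponential of the absolutely convergent series $\sum_{\Gamma\text{ in }A}\varphi(\Gamma)w(\Gamma)$.

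Take $\bar w(S)=2e^{-(\kappa-2)|S|}$. The number of contours of size $n$ containing a given square $Q$ grows at most exponentially with $n$. We may thus fix $\kappa$ so that
\[
\sum_{S\ni Q}\bar w(S)e^{|S|}\leq\tfrac19.
\]
A contour incompatible with $S$ contains one of at most $9|S|$ squares, so the hypothesis holds. Writing $\bar\Gamma=\bigcup_iS_i$, the bound \eqref{eq:KP} gives
\begin{equation}
\label{eq:sum}
\sum_{\Gamma:\ Q\in\bar\Gamma}|\varphi(\Gamma)|\,\bar w(\Gamma)\leq1.
\end{equation}
Let $z_0$ be given by Lemma \ref{le:weight} for this $\kappa$. By Lemma \ref{le:polymer}, for $A$ full and $z\in[0,z_0]$,
\begin{equation}
\label{eq:log}
\log\Xi_A(z)=\sum_{Q\in A}\ \sum_{\Gamma:\ Q\in\bar\Gamma\subset A}\frac{\varphi(\Gamma)}{|\bar\Gamma|}\,w_z(\Gamma).
\end{equation}
We define $p(z)$ as the inner sum without the restriction $\bar\Gamma\subset A$. It does not depend on $Q$.

Let $\|\Gamma\|=\sum_i|S_i|$. By Lemma \ref{le:weight}, the function $z\mapsto w_z(\Gamma)$ is holomorphic and bounded by $e^{-\|\Gamma\|}\bar w(\Gamma)$ within distance $z_0/\|\Gamma\|^2$ of $[0,z_0]$. Cauchy's estimate gives, on this interval,
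\begin{equation}
\label{eq:cauchy}
\frac1{n!}\big|\partial_z^nw_z(\Gamma)\big|\leq z_0^{-n}\|\Gamma\|^{2n}e^{-\|\Gamma\|}\,\bar w(\Gamma)\leq z_0^{-n}(2n)!\,\bar w(\Gamma).
\end{equation}
By \eqref{eq:sum}, the series defining $p$ and \eqref{eq:log} can be differentiated termwise, and $|p^{(n)}|/n!\leq(4/z_0)^n(n!)^2$.

Finally, if $Q$ is at distance at least $r$ from the complement of $[A]$, every tuple with $\varphi(\Gamma)\neq0$ which is removed by the restriction $\bar\Gamma\subset A$ has $\|\Gamma\|\geq r/2$. By \eqref{eq:sum} and the first inequality in \eqref{eq:cauchy}, the contribution of these tuples to the $n$-th derivative tends to $0$ as $r\to\infty$, uniformly in $z$. For fixed $r$, the proportion of the other squares in $[0,L]^2$ tends to $0$. Hence $p_L^{(n)}\to p^{(n)}$ uniformly on $[0,z_0]$. The last assertion is Taylor's formula.\qed

\section{Divergence of the series for mixtures}
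\label{sec:div}

We treat the vortex--charge gas with $\alpha\notin\mathbb Z$. For the toric code gas, the argument is the same, with the function $\psi$ below divided by $2$.

The coefficient $b_n(L)$ is a polynomial in $u$ of degree at most $n$. By Theorem \ref{th:smooth}, applied after rescaling $z$, it converges for every $u>0$. Hence its coefficients converge, and we may write
\begin{equation}
\label{eq:poly}
b_n=b_n(u)=\sum_{k=0}^nb_{k,n-k}\,u^k.
\end{equation}
The number $b_{k,j}$ is the cluster coefficient with $k$ vortices and $j$ fermions. The heart of the proof is the following statement.

\begin{prop}
\label{prop:radius}
There is a universal constant $C$ such that, for infinitely many $k$, the series $\sum_jb_{k,j}z^j$ has radius of convergence at most $C/(k\sin^2\pi\alpha)$.
\end{prop}

\subsection{Integrating out the fermions}

For a mixture, $\chi$ is a sum over all assignments of a species to each loop. Let $\omega$ be the family of vortex loops. A loop $\ell'$ of species $2$ or $3$ contributes the factor $(-1)^{|\ell'|-1}e^{\pm2\pi i\alpha\lk(\omega,\ell')}$. There are no other phases. Set
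\[
y=uz,\qquad t=-z,\qquad\psi(\omega,\ell')\coloneqq2-2\cos\big(2\pi\alpha\lk(\omega,\ell')\big)\in[0,4].
\]
Summing over the fermion loops in \eqref{eq:soup}, we get for small $z$
\begin{equation}
\label{eq:ratio}
\frac{\Xi_\Lambda}{\Xi_\Lambda^0}=\int_{\omega\subset\Lambda}y^{|\omega|}\exp\Big(\int_{\ell'\subset\Lambda}t^{|\ell'|}\psi(\omega,\ell')\,\nu(\mathrm d\ell')\Big)\D\omega.
\end{equation}
Here $\Xi^0_\Lambda$ is the partition function without vortices, which only contributes to the $b_{0,j}$. The exponential is the ratio of the fermionic determinants with and without the connection created by $\omega$. As in \cite{PS}, its logarithm is the integral of a non-negative function of the holonomy. The right-hand side of \eqref{eq:ratio} thus has non-negative coefficients in $y$ and $t$.

Expanding the exponential gives an integral over pairs $(\omega,\omega')$ of families, with weight $y^{|\omega|}t^{|\omega'|}\prod_{\ell'\in\omega'}\psi(\omega,\ell')$. Form a bipartite graph by joining $\ell\in\omega$ and $\ell'\in\omega'$ when their convex hulls meet. The factor $\psi(\omega,\ell')$ only depends on the neighbours of $\ell'$, and vanishes if there are none.

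We call \emph{molecule} a pair $\xi=(\omega,\omega')$ with $\omega\neq\emptyset$ whose graph is connected. Let $M_{k,j}$ be the positive measure $\prod_{\ell'}\psi(\omega,\ell')\D\omega\D\omega'$ on molecules with $|\omega|=k$ and $|\omega'|=j$. Two molecules \emph{overlap} if the graph of their union is connected. Decomposing the graph into its components shows that \eqref{eq:ratio} is the partition function of a gas of non-overlapping molecules in $\Lambda$, with activity $M=\sum y^kt^jM_{k,j}$. Mayer's formula, an identity between formal power series in $y$ and $t$, gives
\begin{equation}
\label{eq:mayer}
\log\frac{\Xi_\Lambda}{\Xi^0_\Lambda}=\sum_{m\geq1}\int_{\xi_1,\dots,\xi_m\subset\Lambda}\varphi(\xi_1,\dots,\xi_m)\,M(\mathrm d\xi_1)\cdots M(\mathrm d\xi_m).
\end{equation}
The function $\varphi$ is defined as in Section \ref{sec:smooth}, with overlap in place of incompatibility. Only the terms with $m\leq k$ contribute to the coefficient of $y^k$.

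The \emph{centre} of a molecule is the barycentre of the roots of its vortex loops. Let $D(\xi)$ be the sum of the diameters of all its loops. By connectedness, the molecule lies within distance $D(\xi)$ of its centre. For $q\geq0$, we set
\[
a_{k,j}(q)\coloneqq\int_{\text{centre}\,\in[0,1]^2}\big(1+D(\xi)\big)^q\,M_{k,j}(\mathrm d\xi).
\]
Let $r_k$ be the radius of convergence of $\sum_ja_{k,j}(0)t^j$.

\subsection{Radius of convergence at a fixed number of vortices}

\begin{lemma}
\label{le:lower}
For every $k\geq1$, we have $r_k>0$. For every $q\geq0$, the series $\sum_ja_{k,j}(q)t^j$ has radius of convergence $r_k$.
\end{lemma}

\begin{proof}
We first find $t_k>0$ such that
\begin{equation}
\label{eq:exp}
\sum_jt_k^j\int_{\text{centre}\,\in[0,1]^2}e^{D(\xi)}\,M_{k,j}(\mathrm d\xi)<\infty.
\end{equation}
In this integral there are at most $k$ vortex loops, and their roots satisfy $|\ell(0)|\leq D+2$. Hence $1\leq e^{D+2}\prod_{\ell\in\omega}e^{-|\ell(0)|/k}$. Also, $\psi(\omega,\ell')$ is at most $4$ times the number of neighbours of $\ell'$. Dropping all constraints and summing over $\omega'$, we bound the left-hand side of \eqref{eq:exp} by
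\[
e^2\int_{|\omega|=k}\prod_{\ell\in\omega}\exp\Big(2\diam\ell-\frac{|\ell(0)|}k+4J(\ell)\Big)\D\omega,
\]
where
\[
J(\ell)\coloneqq\int t_k^{|\ell'|}e^{2\diam\ell'}\,\mathbf1_{|\ell'(0)-\ell(0)|\leq\diam\ell+\diam\ell'}\,\nu(\mathrm d\ell').
\]
By the first point of Lemma \ref{le:bridge}, we have $J(\ell)\leq(1+\diam\ell)^2\sum_{l\geq1}(Ct_k)^l$. By the same point, the integral over $\omega$ is finite once $t_k$ is small enough in terms of $k$. This proves \eqref{eq:exp}.

It follows that $a_{k,j}(q)\leq C_{k,q}t_k^{-j}$ for all $q$, where $t_k$ does not depend on $q$. In particular $r_k\geq t_k$. For $\varepsilon\in(0,1)$, H\"older's inequality gives
\[
a_{k,j}(0)\leq a_{k,j}(q)\leq a_{k,j}(0)^{1-\varepsilon}a_{k,j}(q/\varepsilon)^\varepsilon.
\]
The radius of convergence for the exponent $q$ is thus between $r_k^{1-\varepsilon}t_k^\varepsilon$ and $r_k$. Let $\varepsilon\to0$.
\end{proof}

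\begin{lemma}
\label{le:upper}
There is a universal constant $C$ such that $r_k\leq C/(k\sin^2\pi\alpha)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Keep only the molecules with a single vortex loop, and whose fermion loops have duration $1$. For $t>0$, positivity gives
\[
\sum_ja_{k,j}(0)t^j\geq\frac1{2\pi k^2}\,\mathbb E_{k,0}\Big[\exp\Big(t\int\psi(\{\ell\},\ell')\,\nu_1(\mathrm d\ell')\Big)\Big].
\]
Let $h$ run once around a circle of radius $R>3$, as in Lemma \ref{le:bridge}, and assume that $\|\ell-h\|_\infty\leq1$. Suppose that $\ell'$ has diameter at most $1$ and that its root is within distance $R-3$ of the centre of the circle. We can then deform $\ell$ to $h$ and $\ell'$ to a point without collision. Hence $\lk(\ell,\ell')=\pm1$ and $\psi=4\sin^2\pi\alpha$. These loops $\ell'$ have $\nu_1$-measure $\frac12c_0(R-3)^2$, where $c_0=\mathbb P_{1,0}(\diam\ell'\leq1)>0$. The expectation is therefore at least
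\[
c_{k,1}\exp\Big(2c_0t(R-3)^2\sin^2\pi\alpha-\frac{2\pi^2R^2}k\Big).
\]
Letting $R\to\infty$, we see that it is infinite when $t>\pi^2/(c_0k\sin^2\pi\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radius}]
If $\varphi(\xi_1,\dots,\xi_m)\neq0$, all the centres are within distance $2\sum_iD(\xi_i)$ of the first. For $m\leq k$, integrating $|\varphi|$ over the positions of $\xi_2,\dots,\xi_m$ thus gives at most $C_k\prod_i(1+D(\xi_i))^{2k}$. By Lemma \ref{le:lower} and dominated convergence, we may divide each coefficient of \eqref{eq:mayer} by the area of $\Lambda=(0,L)^2$ and let $L\to\infty$. Isolating the term $m=1$, we find for $k\geq1$
\[
\big|(-1)^jb_{k,j}-a_{k,j}(0)\big|\leq C_k\sum_{m=2}^k\ \sum_{\substack{k_1+\dots+k_m=k\\k_i\geq1}}\ \sum_{j_1+\dots+j_m=j}\ \prod_{i=1}^ma_{k_i,j_i}(2k).
\]
All the $k_i$ here are smaller than $k$. By Lemma \ref{le:lower}, the generating series in $j$ of the right-hand side has radius of convergence at least $\min_{k'<k}r_{k'}$.

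The numbers $r_k$ are positive, and tend to $0$ by Lemma \ref{le:upper}. There are therefore infinitely many $k$ with $r_k<\min_{k'<k}r_{k'}$. For each of them, $\sum_jb_{k,j}z^j$ has radius of convergence exactly $r_k$, and Lemma \ref{le:upper} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{th:div}}

We use Bernstein's lemma \cite[Theorem 5.5.7]{Ransford}. If $F\subset\mathbb C$ is a non-polar compact set, there is $C_F$ such that every polynomial $P$ of degree at most $n$ satisfies $\max_{|u|\leq1}|P|\leq C_F^n\max_F|P|$. By Cauchy's estimate, the coefficients of $P$ obey the same bound.

For $m\in\mathbb N$, let $F_m$ be the compact set of those $u\in[1/m,m]$ such that $|b_n(u)|\leq m^n$ for all $n\geq1$. If $F_m$ were non-polar, \eqref{eq:poly} would give $|b_{k,j}|\leq(mC_{F_m})^{k+j}$ for all $k$ and $j$. This contradicts Proposition \ref{prop:radius}. Each $F_m$ is thus polar, hence of Hausdorff dimension zero, and we take $\mathcal N=\bigcup_mF_m$. The last assertions follow from Theorem \ref{th:smooth} and Remark \ref{rk:density}.\qed

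\section{Zeros of the partition function of a single species}
\label{sec:zeros}

We now consider Abelian anyons with $\zeta\coloneqq e^{2\pi i\alpha}\neq1$. For $R$ large, let $\Lambda_R$ be the union of the annulus $\mathcal A_R=\{R<|x|<R+1\}$ and of $J=\lfloor R^2/2\rfloor$ open unit squares with disjoint closures, contained in the disc $\{|x|<R-1\}$. For $u\in(0,1]$, let $V_u$ be equal to $-\log u$ on the annulus and to $0$ on the squares.

Let $Y$ be the partition function of one open unit square. For $\omega\subset\mathcal A_R$, let $m(\omega)$ be the sum of the winding numbers of its loops around the origin. A loop $\ell'$ in one of the squares can be contracted to the origin without meeting $\omega$, so $\lk(\omega,\ell')=m(\omega)|\ell'|$. By \eqref{eq:soup} and \eqref{eq:split}, we have $\Xi_{\Lambda_R,V_u}(z)=G(uz,z)$, where
\begin{equation}
\label{eq:G}
G(y,z)\coloneqq\sum_{k\geq0}y^k\sum_{m\in\mathbb Z}c_{k,m}\,Y(\zeta^mz)^J,\qquad c_{k,m}\coloneqq\int_{\substack{\omega\subset\mathcal A_R\\|\omega|=k,\ m(\omega)=m}}\chi(\omega)\D\omega.
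\end{equation}

\begin{lemma}
\label{le:ring}
Fix $k\geq2$. As $R\to\infty$, there are numbers $\theta_R\geq\exp(-2\pi^2R^2/k-O(R))$ such that
\[
c_{k,\pm1}=e^{\pm i\pi\alpha(k-1)}\,\theta_R\,(1+o(1)),\qquad\sum_{|m|\geq2}|c_{k,m}|=o(\theta_R),\qquad c_{k,0}=O(R^k).
\]
\end{lemma}

\begin{proof}
The last bound holds because the families $\omega\subset\mathcal A_R$ with $|\omega|=k$ have total mass $O(R^k)$.

As in Lemma \ref{le:FK}, view $\omega$ as a $k$-tuple of strands whose final points are a permutation $\tau$ of the initial ones, and rescale it by $1/R$. The rescaled strands $\gamma_i$ are sums of straight segments from $x_i$ to $x_{\tau(i)}$ and of independent standard bridges divided by $R$. The endpoints lie in a bounded set, with weight $O(R^{2k})\exp(-\frac12R^2\sum_i|x_i-x_{\tau(i)}|^2)$. By Schilder's theorem for the bridges \cite{DZ}, the mass of a closed set $F$ of such tuples is at most $\exp(-R^2(\inf_FI-o(1)))$, where
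\[
I(\gamma)=\frac12\sum_i\int_0^1|\dot\gamma_i|^2\d t.
\]
The rescaled strands stay within distance $1/R$ of the unit circle, and $I$ has compact sublevel sets among bounded paths. The infimum may therefore be restricted to the tuples of $F$ which lie on the unit circle.

On the circle, total winding number $m$ forces $I\geq2\pi^2m^2/k$, by the Cauchy--Schwarz inequality. For $m=1$, equality holds only if every strand turns at constant speed $2\pi/k$. The initial points are then invariant under the rotation by $2\pi/k$, so they form a regular $k$-gon. These minimisers form a compact set of tuples without collision. Each of the $\binom k2$ differences of strands turns by $2\pi/k$, so $\chi=e^{i\pi\alpha(k-1)}$ for the minimisers. The same holds on a small open neighbourhood $\mathcal U$ of them, on which $m=1$.

Let $\theta_R$ be the mass of the families $\omega\subset\mathcal A_R$ whose rescaling lies in $\mathcal U$. Apply the third point of Lemma \ref{le:bridge} with $\varepsilon=\frac18$, to the circles centred at $0$ with radius between $R+\frac14$ and $R+\frac34$. This gives the lower bound on $\theta_R$. On the set $\{|m|\geq2\}$, and on the complement of $\mathcal U$ in $\{m=1\}$, the infimum of $I$ is strictly larger than $2\pi^2/k$. These sets thus have mass $o(\theta_R)$. Finally, time reversal gives $c_{k,-1}=\overline{c_{k,1}}$.
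\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zeros}]
Suppose that for some $r\in(0,\frac12)$, all large $R$ and all $u\in[\frac12,1]$, the function $z\mapsto G(uz,z)$ has no zero in $\{|z|<r\}$. Its logarithm vanishes at $0$, and has real part at most $CR^2$ by \eqref{eq:soup}. By the Borel--Carath\'eodory inequality, its $n$-th Taylor coefficient is at most $2CR^2r^{-n}$ in modulus. This coefficient is a polynomial in $u$ of degree at most $n$. By Bernstein's lemma with $F=[\frac12,1]$, the coefficient of $y^kz^j$ in $\log G(y,z)$ is at most $2CR^2C_r^{k+j}$ in modulus, where $C_r\geq1$ does not depend on $R$.

Set $s=1/(2C_r)$ and $z=\zeta^{-1}s$. Then $G(0,z)=Y(z)^J\neq0$, and for each $k$ the coefficient of $y^k$ in $\log G(y,z)$ is $O(R^2)$. Exponentiating, we deduce from \eqref{eq:G} that
\begin{equation}
\label{eq:contra}
\sum_{m\in\mathbb Z}c_{k,m}\Big(\frac{Y(\zeta^{m-1}s)}{Y(\zeta^{-1}s)}\Big)^J=O(R^{2k})\qquad\text{for each fixed }k\geq1.
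\end{equation}

The coefficients of $Y$ are non-negative, and the first two are positive. Hence $|Y(\zeta^{m-1}s)|\leq Y(s)$, with equality only if $\zeta^{m-1}=1$. In particular,
\[
\lambda\coloneqq\frac{Y(s)}{|Y(\zeta^{-1}s)|}>1.
\]
Fix an odd $k\geq3$ with $\frac12\log\lambda>2\pi^2/k$. By Lemma \ref{le:ring}, the term $m=1$ in \eqref{eq:contra} has modulus $(1+o(1))\theta_R\lambda^J$, which grows exponentially in $R^2$. The term $m=0$ and the sum of the terms with $|m|\geq2$ are negligible in comparison. If $\zeta^2\neq1$, so is the term $m=-1$. If $\zeta^2=1$, then $\alpha(k-1)$ is an integer, and the terms $m=1$ and $m=-1$ are asymptotically equal. In both cases the left-hand side of \eqref{eq:contra} grows exponentially in $R^2$, which is a contradiction.
\end{proof}

\appendix

\section{Estimates on Brownian bridges}
\label{app:bridge}

We prove Lemma \ref{le:bridge}. The first point follows from the identity $\mathbb P(\sup b>r)=e^{-2r^2/k}$ for a one-dimensional bridge $b$ from $0$ to $0$ with duration $k$, applied to each coordinate and its opposite.

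For the second point, consider first a Brownian motion on $[0,t]$. Let $\mathcal M$ be the number of times it successively moves by a distance $1$. Its path is covered by $\mathcal M+1$ discs of radius $1$, so it meets at most $16(\mathcal M+1)$ squares. If $T$ is the exit time of the unit disc from its centre, the strong Markov property gives
\[
\mathbb P(\mathcal M\geq n)\leq e^{\lambda t}\,\mathbb E[e^{-\lambda T}]^n
\]
for every $\lambda>0$. Choose $\lambda$ with $\mathbb E[e^{-\lambda T}]\leq e^{-32\kappa-1}$. The number of squares met then has an exponential moment of order $2\kappa$, bounded by $C(\kappa)e^{\lambda t}$. Each half of the bridge, the second one being run backwards, has a density at most $2$ with respect to Brownian motion on $[0,k/2]$. The Cauchy--Schwarz inequality concludes.

For the third point, the path $g=h-x$ vanishes at times $0$ and $k$, and $\frac12\int|\dot g|^2=2\pi^2R^2/k$. The event $\{\|\ell\|_\infty\leq\varepsilon\}$ is symmetric under $\mathbb P_{k,0}$. By the Cameron--Martin formula,
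\[
\mathbb P_{k,0}\big(\|\ell-g\|_\infty\leq\varepsilon\big)=e^{-2\pi^2R^2/k}\,\mathbb E_{k,0}\Big[\mathbf1_{\|\ell\|_\infty\leq\varepsilon}\cosh\Big(\int\dot g\cdot\mathrm d\ell\Big)\Big],
\]
and we take $c_{k,\varepsilon}=\mathbb P_{k,0}(\|\ell\|_\infty\leq\varepsilon)>0$.\qed

\end{document}
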